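\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{General Lower Bounds in Brouwer's Problem on the Connectivity of Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa_2(G)$ be the least number of vertices whose deletion disconnects a strongly regular graph $G$ with parameters $(v,k,\lambda,\mu)$ and leaves no isolated vertex. Brouwer conjectured that $\kappa_2(G)\geq 2k-\lambda-2$. Cioab\u{a}, Kim and Koolen disproved this and asked for the best general lower bound. Recently, Zhang and Li found that bound for $\lambda<k/2$.

We prove that every connected strongly regular graph satisfies
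\[
\kappa_2(G)\geq 2k-\lambda-1-\min\left\{\sqrt{k/2},\ k^2/(k-\lambda)^2\right\}
\quad\text{and}\quad
\kappa_2(G)\geq \tfrac{9}{10}(2k-\lambda-2).
\]
The triangular graph $T(6)$ attains both bounds. When $\lambda\geq\mu$, we obtain $\kappa_2(G)\geq 2k-\lambda-1-k/(k-\lambda)$, which is exact for the triangular, symplectic and hyperbolic quadric counterexamples. For each $\varepsilon>0$, the same bound with $k/(k-\lambda)$ rounded up holds for all but finitely many strongly regular graphs with $\lambda\leq(1-\varepsilon)k$. For every prime power $q$, we construct infinitely many graphs with $q-1<k/(k-\lambda)<q$ attaining the rounded bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $(v,k,\lambda,\mu)$-SRG, or strongly regular graph with these parameters, is a non-complete $k$-regular graph on $v$ vertices in which two distinct vertices have $\lambda$ or $\mu$ common neighbors according as they are adjacent or not. We refer to \cite{BH} for the standard facts about these graphs.

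Brouwer and Mesner \cite{BM} showed that at least $k$ vertices are needed to disconnect a connected strongly regular graph, and that $k$ vertices suffice only if they form the neighborhood of a vertex. Brouwer and Koolen \cite{BK} extended this to distance-regular graphs. One may then ask for the minimum size $\kappa_2(G)$ of a disconnecting set that leaves no isolated vertex (we put $\kappa_2(G)=\infty$ if there is none). An edge has $2k-\lambda-2$ neighbors, which suggests the following answer.

\begin{conj}[Brouwer \cite{Br}]
Every connected $(v,k,\lambda,\mu)$-SRG $G$ has $\kappa_2(G)\geq 2k-\lambda-2$.
\end{conj}

Cioab\u{a}, Kim and Koolen \cite{CKK} found counterexamples among the point graphs of copolar spaces. They proved that $\kappa_2=2k-\lambda-3$ for the triangular graphs $T(n)$ with $n\geq 6$ and for the quadric graphs $O^{\pm}(2r,2)$ with $r\geq 3$, and that $\kappa_2=2k-\lambda-1-q$ for the symplectic graphs $Sp(2r,q)$ with $r\geq 2$. They posed the problem of finding the best general lower bound for $\kappa_2$.

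The parameter conditions studied since then require $\lambda$ to be small. Cioab\u{a}, Koolen and Li \cite{CKL} verified the conjecture when $\max(\lambda,\mu)\leq k/4$, as well as for several families coming from designs. Zhang and Li \cite{ZL} verified it when $\max(\lambda,\mu)<k/2$. They also proved that $\kappa_2\geq 2k-\lambda-3$ whenever $\lambda<k/2$, and constructed graphs attaining this bound. The counterexamples from \cite{CKK} listed above all have $\lambda\geq k/2$. In that range, we know of no earlier general improvement on the bound $\kappa_2\geq k+1$ given by \cite{BM}.

In this paper, we bound the amount by which Brouwer's Conjecture can fail, with no restriction on the parameters. We show in Theorem~\ref{general} that every connected $(v,k,\lambda,\mu)$-SRG satisfies
\begin{equation}\label{intro1}
\kappa_2(G)\geq 2k-\lambda-1-\min\left\{\sqrt{\frac k2},\ \Big(\frac{k}{k-\lambda}\Big)^2\right\}.
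\end{equation}
Thus the conjecture is asymptotically true as $k\to\infty$, and its error is bounded in terms of $\lambda/k$ alone. We also show that the largest constant $C$ for which $\kappa_2(G)\geq C(2k-\lambda-2)$ always holds is $9/10$.

When $\lambda\geq\mu$, Theorem~\ref{lambdabig} gives the stronger bound
\begin{equation}\label{intro2}
\kappa_2(G)\geq 2k-\lambda-1-\min\left\{k^{1/3},\ \frac{k}{k-\lambda}\right\}.
\end{equation}
Equality holds for $T(n)$, $O^{+}(2r,2)$ and $Sp(2r,q)$, so these counterexamples are extremal. Without assuming $\lambda\geq \mu$, we prove in Corollary~\ref{ceiling} that, for each $\varepsilon>0$,
\begin{equation}\label{intro3}
\kappa_2(G)\geq 2k-\lambda-1-\left\lceil\frac{k}{k-\lambda}\right\rceil
\end{equation}
for all but finitely many strongly regular graphs with $\lambda\leq(1-\varepsilon)k$. This follows from an explicit sufficient condition for $\kappa_2(G)\geq 2k-\lambda-t$, given in Theorem~\ref{criterion} for every integer $t\geq 2$. The cases $t=2$ and $t=3$ contain the two lower bounds of Zhang and Li.

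Section~\ref{sec:tools} contains the inequalities on which the proofs rest. Sections~\ref{sec:big} and~\ref{sec:small} treat the cases $\lambda\geq\mu$ and $\lambda<\mu$, and Section~\ref{sec:all} proves \eqref{intro1}. In Section~\ref{sec:wallis}, we construct graphs showing that the rounding in \eqref{intro3} is necessary. Section~\ref{sec:final} records what remains open.

\section{Inequalities for disconnecting sets}\label{sec:tools}

Let $G$ be a connected $(v,k,\lambda,\mu)$-SRG with adjacency matrix $M$ and distinct eigenvalues $k>\theta>-m$. Put
\[
c=k-\lambda,\qquad g=c-1,\qquad D=\mu-\lambda,\qquad \overline{\mu}=v-2k+\lambda.
\]
The usual relations between the parameters become $M^2=\theta mI-DM+\mu J$ and
\begin{equation}\label{param}
\begin{gathered}
D=m-\theta,\qquad \theta m=k-\mu=c-D,\qquad g=(\theta+1)(m-1),\\
c=(\theta+1)D+\theta^2,\qquad \mu\overline{\mu}=\theta mg,\qquad \mu v=(k-\theta)(k+m).
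\end{gathered}
\end{equation}
The eigenvalues are integers unless $G$ is a conference graph, in which case $D=1$.

Following \cite{ZL}, we call $S\subset V(G)$ a {\em restricted cut} if at least two components of $G\setminus S$ are not singletons. We prove our lower bounds for all restricted cuts, so in particular they hold for $\kappa_2(G)$. Given a restricted cut $S$, define $s$ and $\tau$ by
\[
s=|S|=2k-\lambda-1-\tau=k+g-\tau.
\]
Brouwer's bound is the statement $\tau\leq 1$. {\em In the rest of this section, we assume that $\tau\geq 2$.}

Among the non-singleton components of $G\setminus S$, let $A$ be one whose largest eigenvalue $\sigma$ is as small as possible, and let $\alpha$ be its average degree. Put $B=V(G)\setminus(A\cup S)$, $a=|A|$ and $b=|B|$. We keep this notation throughout the paper.

\begin{lem}\label{basic}
The following statements hold.
\begin{enumerate}
\item[(i)] The degrees in $A$ of two adjacent vertices of $A$ have sum at least $\tau+1$.
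\item[(ii)] $\max(\alpha,\sqrt{\tau})\leq\sigma\leq\theta$.
\item[(iii)] $a,b\geq\max(\tau,\sigma)+1$ and $a+b=\overline{\mu}+\tau+1$. Hence $\overline{\mu}\geq\tau+1$ and $ab\geq(\tau+1)\overline{\mu}$.
\item[(iv)] If $D\neq 1$, then $\theta$ and $m$ are integers and $\theta,m\geq 2$. In all cases, $c>3D$.
\end{enumerate}
\end{lem}
\begin{proof}
If $xy$ is an edge in a component $C$ of $G\setminus S$, then $N(x)\cup N(y)$ is a subset of $C\cup S$ of size $2k-\lambda=s+\tau+1$. So at least $\tau+1$ of its vertices lie in $C$. This proves (i), and shows that every non-singleton component has at least $\tau+1$ vertices. Such a component also has at least $\sigma+1$ vertices, since its largest eigenvalue is at least $\sigma$. As $a+b=v-s$, we get (iii).

By (i), a vertex of degree $d$ in $A$ is the start of at least $d\max(1,\tau+1-d)\geq\tau$ walks of length two in $A$. Hence $\sigma^2\geq\tau$. The inequality $\alpha\leq\sigma$ is standard. Since $G\setminus S$ has two eigenvalues that are at least $\sigma$, interlacing gives $\sigma\leq\theta$. This proves (ii).

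Finally, $\theta\geq\sqrt2$ by (ii), and $m>1$ because $g>0$. Part (iv) now follows from the integrality of the eigenvalues for $D\neq 1$ and from $c=(\theta+1)D+\theta^2$.
\end{proof}

We need two bounds on $a$ and $b$. The first is the separator bound of Haemers \cite{H} and of Helmberg, Mohar, Poljak and Rendl \cite{HMPR}, in the form given in \cite[Lemma 2.3]{CKK}:
\begin{equation}\label{haemers}
4ab\mu\leq s(\theta+m)^2.
\end{equation}
The second comes from the usual proof of Hoffman's ratio bound.

\begin{lem}\label{hoffman}
We have $\displaystyle \frac{a}{a+m-1}+\frac{b}{b+m-1}\leq 1+\frac{\theta(m-1)}{\mu}$.
\end{lem}
\begin{proof}
Let $z$ be the vector equal to $1/(a+m-1)$ on $A$, to $1/(b+m-1)$ on $B$ and to $0$ on $S$. The sum $\Sigma$ of its entries is the left-hand side. There are no edges between $A$ and $B$, so $z^{\top}(M+mI)z\leq\Sigma$. The matrix $M+mI-\frac{k+m}{v}J$ is positive semidefinite, so $\Sigma\geq\frac{k+m}{v}\Sigma^2$. By \eqref{param}, $\Sigma\leq (k-\theta)/\mu=1+\theta(m-1)/\mu$.
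\end{proof}

Our main tool is a weighted form of the second moment count behind Tanner's bound \cite{Tan} and the inproduct bound of \cite{BK}. For a component $C$ of $G\setminus S$, let $M_C$ be its adjacency matrix. Call a pair of real numbers $(x,y)$ with $y>0$ {\em admissible} if there are a component $C$ and a real vector $w$ on $C$ such that $\mathbf 1^{\top}w=1$, $\mathbf 1^{\top}M_Cw=x$ and
\begin{equation}\label{adm}
w^{\top}(\theta I-M_C)(mI+M_C)w\leq\frac{(\theta-x)(m+x)}{y}.
\end{equation}

\begin{lem}\label{pairs}
The pair $(\alpha,y)$ is admissible for $0<y\leq a$. The pair $(\sigma,y)$ is admissible for $0<y\leq\sigma+1$, and for all $y>0$ if $\sigma=\theta$. If some component of $G\setminus S$ is a clique of order $x+1$, then $(x,x+1)$ is admissible.
\end{lem}
\begin{proof}
For the constant vector $w=\mathbf 1/a$ on $A$, we have $\|w\|^2=1/a$, $w^{\top}M_Aw=\alpha/a$ and $\|M_Aw\|^2\geq\alpha^2/a$. So the left side of \eqref{adm} is at most $(\theta-\alpha)(m+\alpha)/a$, and the first claim follows from $\alpha\leq\theta$. For a clique, the constant vector gives equality in \eqref{adm} with $y=x+1$.

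Now let $w$ be the Perron vector of $A$ with sum $1$. The left side of \eqref{adm} equals $(\theta-\sigma)(m+\sigma)\|w\|^2$. Also $\sigma\|w\|^2=w^{\top}M_Aw\leq 1-\|w\|^2$, so $\|w\|^2\leq 1/(\sigma+1)$. As $\sigma\leq\theta$, the second claim follows.
\end{proof}

\begin{lem}\label{master}
Let $(x,y)$ be admissible, and let $t\leq\tau$ and $\rho$ be real numbers. Put $\eta=t-x$ and $e=y-t-1$. Then
\begin{equation}\label{mastereq}
k+g-t\geq 2\rho(g-\eta)-\frac{\rho^2}{y}\Big[g+1+D(\eta+e)-(\eta+e+1)^2+ye\Big].
\end{equation}
In particular,
\begin{align}
k&\geq tc+(t+1)(t-x)(t-x-D) &&\text{if } y=t+1,\label{sparse}\\
k&\geq tc+(t+1)(x-t)\Big(\frac{g}{x+1}-t+1\Big) &&\text{if } y=x+1.\label{dense}
\end{align}
\end{lem}
\begin{proof}
Take $C$ and $w$ as in the definition, and extend $w$ by zeros to $V(G)$. The vector $Mw$ vanishes outside $C\cup S$ and equals $M_Cw$ on $C$. Let $f$ be its restriction to $S$. The entries of $f$ have sum $K:=k-x$, and
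\[
\|f\|^2=w^{\top}M^2w-\|M_Cw\|^2=\mu+w^{\top}(\theta I-M_C)(mI+M_C)w\leq Z,
\]
where $Z:=\mu+(\theta-x)(m+x)/y$. Put $s'=k+g-t$, so that $s\leq s'$. Then
\begin{equation}\label{squares}
\begin{aligned}
0\leq\sum_{u\in S}(\rho f_u-\rho+1)^2&\leq\rho^2Z-2\rho(\rho-1)K+(\rho-1)^2s'\\
&=s'-2\rho(s'-K)+\rho^2(s'-2K+Z).
\end{aligned}
\end{equation}
Here $s'-K=g-\eta$. By \eqref{param},
\[
y(s'-2K+Z)=y(D-1-t+2x)+g+1-D-Dx-x^2,
\]
and this is the bracket in \eqref{mastereq}, because $y-x=\eta+e+1$. This proves \eqref{mastereq}. Taking $\rho=t+1$ gives \eqref{sparse} when $e=0$, and \eqref{dense} when $\eta+e=0$.
\end{proof}

\section{Strongly regular graphs with $\lambda\geq\mu$}\label{sec:big}

In a copolar space, a point off a line is collinear with none or with all but one of the points of that line. The next theorem shows that when $\lambda\geq\mu$, a cut violating Brouwer's bound by the full amount $\lambda/(k-\lambda)$ surrounds a clique with this property.

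\begin{thm}\label{lambdabig}
Let $G$ be a connected $(v,k,\lambda,\mu)$-SRG with $\lambda\geq\mu$ and smallest eigenvalue $-m$. If $S$ is a restricted cut of size $2k-\lambda-1-\tau$, then
\[
\tau\leq\min\left\{\frac{k}{k-\lambda},\ m,\ k^{1/3}\right\}.
\]
If $\tau=k/(k-\lambda)\geq 2$, then $S=N(A)$ for a clique $A$ of order $\tau+1$, and each vertex of $S$ has exactly $\tau$ neighbors in $A$.
\end{thm}
\begin{proof}
We may assume that $\tau\geq2$. Since $D\leq0$, the eigenvalues are integers and $\theta\geq m\geq2$. We first claim that
\begin{equation}\label{step}
k\geq tc\quad\text{whenever $1\leq t\leq\tau$ and either $t\geq\alpha$ or $t\leq m$.}
\end{equation}
If $t\geq\alpha$, this follows from \eqref{sparse} for the pair $(\alpha,t+1)$. If $t<\alpha$ and $t\leq m$, it follows from \eqref{dense} for the pair $(\alpha,\alpha+1)$, because $g/(\alpha+1)\geq g/(\theta+1)=m-1\geq t-1$.

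Next we prove that $\tau\leq m$. Suppose that $\tau\geq m+1$. Recall that $c=\theta(m-1)+m$ and $\mu=k-\theta m$. There are three cases.

\begin{enumerate}
\item $m\geq3$ and $\alpha\leq m+1$.

By \eqref{step}, $k\geq(m+1)c$, so $\mu>\theta(m^2-m-1)$. As $a,b\geq m+2$, Lemma~\ref{hoffman} gives
\[
\frac{3}{2m+1}<\frac{m-1}{m^2-m-1}.
\]
This says that $m^2-2m-2<0$, which is false for $m\geq 3$.

\item $m\geq3$ and $\alpha>m+1$.

Now $a,b\geq m+3$ by Lemma~\ref{basic}. By \eqref{step}, $k\geq mc$, so $\mu\geq m(m-2)\theta+m^2$. Lemma~\ref{hoffman} gives
\[
\frac{2}{m+1}\leq\frac{\theta(m-1)}{\mu}<\frac{m-1}{m(m-2)}.
\]
This forces $m=3$ and $3\theta+9\leq\mu\leq4\theta$. Then $\overline{\mu}=6\theta(\theta+1)/\mu\geq\theta+2$, so $a+b\geq\theta+7$. The function $x/(x+2)$ is increasing and concave, and $a,b\geq6$. Using Lemma~\ref{hoffman} again, we get the contradiction
\[
\frac74-\frac{2}{\theta+3}=\frac68+\frac{\theta+1}{\theta+3}\leq1+\frac{2\theta}{3\theta+9}=\frac53-\frac{2}{\theta+3}.
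\]

\item $m=2$.

By Seidel's classification \cite{Se}, a connected strongly regular graph with $m=2$, $\theta\geq2$ and $\mu>4$ is the Clebsch graph, with $(\theta,\mu)=(2,6)$, or the Schl\"afli graph, with $(\theta,\mu)=(4,8)$. If $\alpha\leq3$, then \eqref{step} gives $k\geq3c$, that is, $\mu\geq\theta+6$. This is impossible. So $\alpha>3$ and $a,b\geq5$. Applying \eqref{mastereq} to $(\alpha,\alpha+1)$ with $t=3$ and $\rho=2$, we get
\[
k+g-3\geq4g\Big(1-\frac{1}{\alpha+1}\Big)>3g.
\]
As $k=2\theta+\mu$ and $g=\theta+1$, this means $\mu>5$. Lemma~\ref{hoffman} gives $\theta\geq2\mu/3$, which fails for both graphs.
\end{enumerate}

Thus $\tau\leq m$. Now \eqref{step} gives $k\geq\tau c$. Since $c\geq m^2\geq\tau^2$, we also have $k\geq\tau^3$.

Suppose finally that $k=\tau c$, so that $s=(\tau+1)g$. The proof of \eqref{step} for $t=\tau$ used the constant vector on $A$, with $\rho=\tau+1$ and $y=\max(\tau,\alpha)+1$. Equality must hold throughout \eqref{squares}, and hence in \eqref{adm}. In particular, $f_u=\tau/(\tau+1)$ for all $u\in S$. Summing over $S$ gives $k-\alpha=\tau g$, so $\alpha=\tau$ and $y=\tau+1$. The left side of \eqref{adm} is at most $(\theta-\tau)(m+\tau)/a$, so $a=\tau+1$ or $\theta=\tau$. In the latter case $m=\tau$ as well, \eqref{param} gives $\overline{\mu}=\tau+1$, and Lemma~\ref{basic}(iii) again gives $a=\tau+1$. Hence $A$ is a clique, and each $u\in S$ has $af_u=\tau$ neighbors in it.
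\end{proof}

The graphs $T(n)$ with $n\geq6$ and $O^{+}(2r,2)$ have $\lambda\geq\mu$ and $k/(k-\lambda)=2$. The graph $Sp(2r,q)$ has $\lambda=\mu$ and $k/(k-\lambda)=q$. By the values of $\kappa_2$ found in \cite{CKK}, all of them attain the bound. For $Sp(4,q)$, each of the three terms in the minimum equals $q$.

\section{Strongly regular graphs with $\lambda<\mu$}\label{sec:small}

When $\lambda<\mu$, the inequality $\tau\leq k/(k-\lambda)$ can fail, and a correction term is needed. For small components, we obtain it by inclusion and exclusion. The next lemma extends the count for three vertices used in \cite{CKK,CKL}, and it can also be derived from \cite[Lemma 2.2]{ZL}.

\begin{lem}\label{bonf}
Suppose that $D>0$ and that $t$ is an integer with $2\leq t\leq\tau$. If $a=t+1+e$, then
\[
k\geq(t+e)c-\binom{t+e}{2}(D+e).
\]
\end{lem}
\begin{proof}
Put $j=t+e$. We have $|A\cup S|\leq k+c+e$. Adding new elements if necessary, enlarge $A\cup S$ to a set $U$ of exactly this size. The $j+1$ sets $U\setminus N(x)$ with $x\in A$ have size $c+e$. Two of them meet in $e$ elements if the corresponding vertices are adjacent, and in $e+D$ elements otherwise. Being connected, $A$ has at most $\binom j2$ non-adjacent pairs. Hence
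\[
k+c+e\geq(j+1)(c+e)-\binom{j+1}{2}e-\binom j2D,
\]
which simplifies to the stated inequality.
\end{proof}

We state the main result of this section so that it covers both signs of $\mu-\lambda$.

\begin{thm}\label{criterion}
Let $G$ be a connected $(v,k,\lambda,\mu)$-SRG and let $t\geq2$ be an integer. If
\begin{equation}\label{hyp}
\binom t2\max(\mu-\lambda,0)<\min\big\{k-\lambda,\ t(k-\lambda)-k\big\},
\end{equation}
then every restricted cut of $G$ has at least $2k-\lambda-t$ vertices.
\end{thm}
\begin{proof}
Suppose that some restricted cut has $\tau\geq t$. By \eqref{hyp} we have $k<tc$, so $D>0$ by Theorem~\ref{lambdabig}. Put $R=tc-\binom t2D$. The hypothesis says that $g\geq\binom t2D$ and $k<R$. We will derive a contradiction by showing that $k\geq R$.

Applying \eqref{sparse} to $(\alpha,t+1)$ and using $k<R$, we get
\[
\binom t2D<(t+1)(t-\alpha)(D-t+\alpha)\leq\frac{(t+1)D^2}{4}.
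\]
Hence $\alpha<t$ and $D>2t(t-1)/(t+1)$. In particular $D\geq2$, and $D\geq5$ when $t\geq4$. By Lemma~\ref{basic}(iv), $\theta\geq2$ is an integer. So \eqref{param} gives
\begin{equation}\label{gbound}
g\geq3D+3,\qquad\text{and}\qquad g\geq4D+8\ \text{ if }\theta\geq3.
\end{equation}

For any admissible pair $(x,t+3)$, with $\eta=t-x$, inequality \eqref{mastereq} can be written as
\begin{equation}\label{two}
k-R\geq2\rho(g-\eta)-\frac{\rho^2}{t+3}\Big[g+D(\eta+2)-\eta^2-6\eta+2t-2\Big]-(t+1)g+\binom t2D.
\end{equation}
For $\rho=t$, this becomes
\begin{equation}\label{rhot}
(t+3)(k-R)\geq(2t-3)g+(t+3)\binom t2D-t^2\big[D(\eta+2)+2t-2\big]+t^2\eta^2+(4t^2-6t)\eta,
\end{equation}
and for $\rho=t=3$ it becomes
\begin{equation}\label{rho3}
2(k-R)\geq g-3D\eta-12+3\eta^2+6\eta.
\end{equation}
We distinguish four cases.

\begin{enumerate}
\item $a=t+1$.

Lemma~\ref{bonf} gives $k\geq R$.

\item $a\geq t+2$ and $(t,\theta)=(3,2)$.

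By Smith's theorem \cite{Sm}, the connected graphs with largest eigenvalue less than $2$ are the Dynkin diagrams $A_n$, $D_n$, $E_6$, $E_7$ and $E_8$. Each of these with at least five vertices has a leaf adjacent to a vertex of degree $2$. By Lemma~\ref{basic}(i), $A$ is not one of them. Hence $\sigma=\theta=2$, and $(2,6)$ is admissible. Now \eqref{rho3} with $\eta=1$ gives $2(k-R)\geq g-3D-3\geq0$.

\item $a=t+2$ and $(t,\theta)\neq(3,2)$.

Lemma~\ref{bonf} gives $k-R\geq c-tD-\binom{t+1}{2}$. For $t\in\{2,3\}$, this is positive by \eqref{gbound}. For $t\geq4$, it is positive because
\[
c-tD>\frac{t(t-3)}{2}D\geq\frac{5t(t-3)}{2}\geq\binom{t+1}{2}.
\]

\item $a\geq t+3$ and $(t,\theta)\neq(3,2)$.

The pair $(\alpha,t+3)$ is admissible. Since $A$ is connected, $\alpha\geq2-2/a$, so $\eta=t-\alpha$ satisfies
\[
0<\eta\leq t-2+\frac{2}{t+3}.
\]
If $t=2$, then $\eta\leq2/5$. Taking $\rho=5/2$ in \eqref{two} and using \eqref{gbound}, we get
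\[
k-R\geq\frac34g-2D-\frac52\geq\frac{D-1}{4}>0.
\]
If $t=3$, then $\eta\leq4/3$ and $\theta\geq3$. By \eqref{rho3} and \eqref{gbound},
\[
2(k-R)\geq4D-4-3(D-2)\eta\geq4.
\]
If $t\geq4$, we substitute $g\geq\binom t2D$ in \eqref{rhot} and obtain
\[
\frac{t+3}{t^2}(k-R)\geq D\Big(\frac{3(t-1)}{2}-\eta-2\Big)-2t+2+\eta^2+\Big(4-\frac6t\Big)\eta.
\]
The coefficient of $D$ is at least $\frac{t-3}{2}-\frac{2}{t+3}>0$. Replacing $D$ by $4$, we see that the right-hand side is at least
\[
4t-12+\eta^2-\frac{6\eta}{t}\geq4t-12-\frac{9}{t^2}>0.
\]
\end{enumerate}
In every case $k\geq R$, which is the desired contradiction.
\end{proof}

The first two values of $t$ give conditions that are easy to state.

\begin{cor}\label{smallt}
Let $S$ be a restricted cut of a connected $(v,k,\lambda,\mu)$-SRG.
\begin{enumerate}
\item[(i)] If $\lambda+\max(\lambda,\mu)<k$, then $|S|\geq2k-\lambda-2$.
\item[(ii)] If $\max(\lambda,\mu)<2k/3$ or $\lambda\leq k/2$, then $|S|\geq2k-\lambda-3$.
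\end{enumerate}
\end{cor}
\begin{proof}
We may assume that $\tau\geq2$, so $3D<c$ by Lemma~\ref{basic}(iv). Then \eqref{hyp} is equivalent to $\lambda+\max(\lambda,\mu)<k$ for $t=2$, and to $\max(\lambda,\mu)<2k/3$ for $t=3$. If $\lambda\leq k/2$, then $\mu<\lambda+c/3=(k+2\lambda)/3\leq2k/3$.
\end{proof}

Part (i) also follows by combining \cite[Theorem 1.2]{ZL} with \cite[Lemma 5.1]{CKK}, and the case $\lambda<k/2$ of (ii) is due to Zhang and Li \cite{ZL}. The graphs $Sp(2r,2)$ and $Sp(2r,3)$ show that neither strict inequality can be relaxed.

\begin{cor}\label{ceiling}
Let $G$ be a connected $(v,k,\lambda,\mu)$-SRG and put $q=\lceil k/(k-\lambda)\rceil$. If $\binom{q+1}{2}(\mu-\lambda)<k-\lambda$, then every restricted cut of $G$ has at least $2k-\lambda-1-q$ vertices. For each $\varepsilon>0$, this conclusion holds for all but finitely many connected strongly regular graphs with $\lambda\leq(1-\varepsilon)k$.
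\end{cor}
\begin{proof}
As $(q+1)c-k\geq c$, the first statement is Theorem~\ref{criterion} with $t=q+1$.

Put $Q=\binom{q+1}{2}$ and suppose that the conclusion fails for $G$. Then $D\geq c/Q$. Since $m\geq D$ and $\mu\geq D$, we get $m\geq k/(qQ)$ and $v=1+k+kg/\mu\leq(Q+1)k$. If $p$ is the multiplicity of $-m$, then $pm^2\leq\operatorname{tr}M^2=vk$, so $p\leq(Q+1)q^2Q^2$. As $G$ has a restricted cut, it is not complete multipartite, and the absolute bound $v\leq p(p+3)/2$ applies (see \cite[Chapter 9]{BH}). Since $q\leq\lceil1/\varepsilon\rceil$, this bounds $v$ in terms of $\varepsilon$.
\end{proof}

\section{A lower bound for all strongly regular graphs}\label{sec:all}

We now remove all hypotheses on the parameters.

\begin{thm}\label{general}
If $S$ is a restricted cut of a connected $(v,k,\lambda,\mu)$-SRG $G$, then
\[
|S|\geq2k-\lambda-1-\min\left\{\sqrt{\frac k2},\ \Big(\frac{k}{k-\lambda}\Big)^2\right\}
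\qquad\text{and}\qquad
|S|\geq\frac{9}{10}(2k-\lambda-2).
\]
Both bounds are attained in $T(6)$, and the second is attained in no other graph.
\end{thm}
\begin{proof}
If $\tau\leq1$, then the first bound is clear and the second holds strictly. Assume that $\tau\geq2$. The first bound says that $k\geq\sqrt{\tau}\,c$ and $k\geq2\tau^2$. If $D\leq0$, both inequalities follow from Theorem~\ref{lambdabig}, which gives $k\geq\tau c$ and $k\geq\tau^3$.

Let $D>0$ and put $z=\sqrt\tau$. Since $z\leq\sigma$, the pair $(\sigma,z+1)$ is admissible, and \eqref{sparse} with $t=z$ gives
\begin{equation}\label{root}
k\geq zc+(z+1)(\sigma-z)(\sigma-z+D)\geq zc.
\end{equation}
We show next that $k>2\tau^2$.

Suppose that $\tau\in\{2,3\}$. Since $3D<c$, Theorem~\ref{criterion} with $t=\tau$ implies that $k\geq\tau c-\binom\tau2D$. For $\tau=2$, this reads $k\geq2\theta m+D$. The integer $\theta m$ is at least $\sqrt2(\sqrt2+1)>3$, so $k\geq9$. For $\tau=3$, it reads $k\geq3\theta m$, so $\mu\geq2\theta m$ and $g=\mu\overline{\mu}/(\theta m)\geq8$. As $\theta\geq\sqrt3$, we get $\theta m=\theta+\theta g/(\theta+1)>6$, and $k>18$.

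Suppose that $\tau\geq4$, and put $h=\theta+m$. We have $(2k+D)^2=h^2+4\mu v$ and $(a+s)(b+s)=ab+sv$. Therefore \eqref{haemers} is equivalent to
\[
\frac{a}{a+s}\cdot\frac{b}{b+s}\leq\frac{h^2}{(2k+D)^2}.
\]
Using $a,b\geq\tau+1$, $s+\tau+1=k+c$ and \eqref{root}, we obtain
\[
h\geq\frac{(\tau+1)(2k+D)}{k+c}>\frac{2z(z^2+1)}{z+1}>\frac{8z^2}{5},
\]
where the last step amounts to $z^2-4z+5>0$. Next,
\[
\theta mg=\big[\theta(h-1-\theta)\big]\big[(\theta+1)(h-\theta)\big].
\]
For fixed $h$, both brackets increase with $\theta$ on $[0,(h-1)/2]$, and $z\leq\theta\leq(h-1)/2$ because $D\geq1$. Hence
\[
\frac{\theta mg}{h^2}\geq z(z+1)\Big(1-\frac zh\Big)\Big(1-\frac{z+1}{h}\Big)\geq z(z+1)\varphi(z),
\]
where
\[
\varphi(z)=\Big(1-\frac{5}{8z}\Big)\Big(1-\frac{5(z+1)}{8z^2}\Big).
\]
Since $ab\mu\geq(\tau+1)\mu\overline{\mu}=(\tau+1)\theta mg$, inequality \eqref{haemers} gives $s\geq4(\tau+1)z(z+1)\varphi(z)$. By \eqref{root}, $k(z+1)/z\geq k+c=s+\tau+1$. Therefore
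\begin{equation}\label{last}
k\geq(\tau+1)\Big(4\tau\varphi(z)+\frac{z}{z+1}\Big).
\end{equation}
The function $\varphi$ is increasing for $z\geq2$, with
\[
\varphi(2)>0.36,\qquad\varphi(\sqrt5)>0.42,\qquad\varphi(\sqrt6)>0.47,\qquad\varphi(\sqrt7)>0.5.
\]
So the right side of \eqref{last} exceeds $32$, $50$ and $72$ for $\tau=4$, $5$ and $6$, respectively, and exceeds $2\tau^2$ for $\tau\geq7$. This proves the first bound.

For the second bound, note that $c\geq\tau+2$. Indeed, $c\geq m^2\geq\tau^2$ if $D\leq0$, and $c\geq\theta^2+\theta+1>\tau+2$ if $D>0$. As $\tau$ is an integer,
\[
2k-\lambda-2=k+c-2\geq2\tau^2+\tau=10(\tau-1)+(\tau-2)(2\tau-5)\geq10(\tau-1).
\]
Since $s=(2k-\lambda-2)-(\tau-1)$, the second bound follows. Equality forces $\tau=2$, $k=8$ and $c=4$. Then $D\leq0$, because $k=2\tau^2$, and $c=4$ gives $\theta=m=2$. So $G$ is a $(15,8,4,4)$-SRG, and $T(6)$ is the only such graph. Conversely, $\kappa_2(T(6))=9$ by \cite[Proposition 4.1]{CKK}, and this value attains both bounds.
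\end{proof}

\section{The graphs $G(d,q)$}\label{sec:wallis}

In this section, we show that \eqref{intro3} can be attained when $k/(k-\lambda)$ is not an integer. The graphs come from the construction of Wallis \cite{W}, which was developed further by Fon-Der-Flaass \cite{FDF} and Muzychuk \cite{Mu}. The idea of creating a small cut by changing a single incidence is due to Zhang and Li \cite[Proposition 4.1]{ZL}, who used it over $\mathbb F_2$. We carry it out over every finite field.

Let $q$ be a prime power, let $d\geq3$, and let $n=(q^{d+1}-1)/(q-1)$ be the number of points of $PG(d,q)$. We regard points and lines as subspaces of $\mathbb F_q^{d+1}$. For each point $i$ and each line $\ell$ through $i$, fix a vector $u_{i\ell}\in\ell\setminus i$. Fix also a line $L$ and a point $i_0$ on it. Put $\gamma_{i_0L}=1$, and $\gamma_{i\ell}=0$ for all other incident pairs.

The vertices of $G(d,q)$ are the pairs $(i,\phi)$, where $i$ is a point and $\phi$ is a linear functional on $\mathbb F_q^{d+1}$ vanishing on $i$. We say that $(i,\phi)$ lies {\em over} $i$, and that its {\em label} on a line $\ell$ through $i$ is $\phi(u_{i\ell})+\gamma_{i\ell}$. Distinct vertices over the same point are adjacent. Vertices over distinct points $i$ and $j$ are adjacent if and only if their labels on the line $ij$ differ.

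\begin{prop}\label{wallis}
The graph $G(d,q)$ is strongly regular with
\[
v=nq^d,\qquad k=q^{2d}-1,\qquad k-\lambda=q^{2d-1}+1,\qquad\mu-\lambda=(q-1)q^{d-1}+2.
\]
It satisfies $q-1<k/(k-\lambda)<q$ and $\kappa_2(G(d,q))=2k-\lambda-1-q$. No disconnecting set realizing $\kappa_2(G(d,q))$ is the neighborhood of a clique.
\end{prop}
\begin{proof}
We count in the complement $H$ of $G(d,q)$. Among the $q^d$ vertices over a point, $q^{d-1}$ have a prescribed label on one line through that point, and $q^{d-2}$ have prescribed labels on two such lines. So $H$ is regular of degree $\overline k=(n-1)q^{d-1}$.

Two vertices over distinct points $i$ and $j$ have $q^{d-2}$ common neighbors in $H$ over each point off the line $ij$. Over each of the other $q-1$ points of that line, they have $q^{d-1}$ common neighbors if they are adjacent in $H$, and none otherwise. Two distinct vertices over the same point have equal labels on $(q^{d-1}-1)/(q-1)$ lines, and each of these lines contributes $q^d$ common neighbors. Thus $H$ is strongly regular with
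\[
\overline{\mu}=(n-q-1)q^{d-2}=q^d\,\frac{q^{d-1}-1}{q-1},\qquad\overline{\lambda}=\overline{\mu}+(q-1)q^{d-1}.
\]
The parameters of $G(d,q)$ follow from $k=v-1-\overline k$, $g=\overline k-\overline{\mu}$ and $D=\overline{\lambda}-\overline{\mu}+2$. They give $\theta=q^{d-1}-1$, $m=q^d+1$ and $qc-k=q+1$. In particular, $q-1<k/c<q$. Moreover,
\[
\binom{q+1}{2}D=\frac{q^{d+2}-q^d}{2}+q(q+1)<q^{d+2}<c,
\]
so Corollary~\ref{ceiling} gives $\kappa_2(G(d,q))\geq2k-\lambda-1-q$.

Let $X$ consist of the vertices $(i,0)$ with $i$ on $L$. It induces a star $K_{1,q}$ with center $(i_0,0)$. Let $Y$ consist of the vertices $(j,\psi)$ such that $j$ is off $L$ and $\psi$ vanishes on the plane spanned by $j$ and $L$. If $(i,0)\in X$ and $(j,\psi)\in Y$, then both have label $0$ on the line $ij$. So there are no edges between $X$ and $Y$. Over each point off $L$, the vertices of $Y$ form a clique of order $q^{d-2}\geq2$. Hence $Y$ has no isolated vertex and $|Y|=\overline{\mu}$. Deleting the $v-\overline{\mu}-(q+1)=2k-\lambda-1-q$ vertices outside $X\cup Y$ gives the required upper bound.

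Finally, suppose that a disconnecting set realizing $\kappa_2$ is the neighborhood of a clique of order $x+1$. This clique is a non-singleton component and $\tau=q$, so $x\geq q$ by the proof of Lemma~\ref{basic}. The Delsarte bound says that a clique has at most $1+k/m=q^d$ vertices, so $g/(x+1)\geq q^{d-1}>q-1$. By Lemma~\ref{pairs} and \eqref{dense} with $t=q$, we get $k\geq qc$, a contradiction.
\end{proof}

Cioab\u{a}, Kim and Koolen \cite[Section 11]{CKK} asked whether a minimum disconnecting set in a counterexample must be the neighborhood of a clique. The graphs of \cite{ZL} give a negative answer with $\kappa_2$ one below Brouwer's bound. Proposition~\ref{wallis} shows that the answer remains negative when the gap is arbitrarily large.

\section{Final Remarks}\label{sec:final}

We do not know whether \eqref{intro3} has any exceptions. By Theorem~\ref{lambdabig} and Corollaries~\ref{smallt} and~\ref{ceiling}, an exception would have $k/2<\lambda<\mu$ and $\theta+1<\binom{q+1}{2}$, where $q=\lceil k/(k-\lambda)\rceil$. In particular, we have not determined the best lower bound for every parameter set.

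A related question is how fast the gap $2k-\lambda-2-\kappa_2(G)$ can grow with $k$. When $\lambda\geq\mu$, it is at most $k^{1/3}-1$, and $Sp(4,q)$ attains this value for every prime power $q$. In general, it is at most $\sqrt{k/2}-1$. The graph $T(6)$ shows that the constant in this bound cannot be lowered, but we know of no family in which the gap grows faster than $k^{1/3}$. Deciding whether such a family exists with $\lambda<\mu$ is an open problem.

\end{document}
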